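\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\d{\,{\rm d}}
\def\T{\mathcal{T}}
\def\HH{\mathbf{H}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}

\title[Convergence of the series for the dyadic period function]
{The Minkowski question mark function: where the series for the dyadic period function converges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Alkauskas expanded the dyadic period function $G(z)$ in a series of rational functions, proved its convergence in two discs, and conjectured convergence for $\Re z\le1$. We show that the conjecture is false: the series diverges whenever $|\Im z|>6.121$. For large $|z|$, and for $z$ close to $1$, we find the set of convergence exactly. Near infinity it is a half-strip with periodic edges, whose least half-width is $\pi+\sqrt{\pi^2-1}$. The series also converges on an explicit unbounded set containing the two discs, with terms $O(\exp(-\beta n^{1/3}))$. Finally, explicit rational combinations of its terms give a series for $G(z)$ which does converge in the whole half plane.
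\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main result}
This paper is about the range of validity of an expansion found by Alkauskas \cite{A2}. Let $F$ be the Minkowski question mark function on $[0,\infty)$,
\[
F([a_0;a_1,a_2,\dots])=1-2^{-a_0}+2^{-(a_0+a_1)}-2^{-(a_0+a_1+a_2)}+\cdots .
\]
Under the probability measure $\d F$ the partial quotients are independent, and each of $a_0+1,a_1,a_2,\dots$ takes the value $a\in\N$ with probability $2^{-a}$. The \emph{dyadic period function}, introduced in \cite{A1}, is
\[
G(z)=\int_0^\infty\frac{\d F(x)}{x+1-z},\qquad z\in\mathbb C\setminus(1,\infty).
\]
Its derivatives at $0$ and at $1$ give the two sequences of moments
\[
m_L=2\int_0^1x^L\d F(x)=\frac{G^{(L-1)}(0)}{(L-1)!},\qquad
M_L=\int_0^\infty x^L\d F(x)=\frac{G^{(L-1)}(1^-)}{(L-1)!}.
\]

In \cite{A2} the Calkin--Wilf tree is deformed into a tree $\mathcal Q_p$, in which the root is $1$ and the offspring of $x$ are $px/(x+1)$ and $(x+1)/p$. This leads to a function $G(p,z)$ with $G(1,z)=G(z)$ and $G(2,z)=1/(2-z)$. Write its Taylor series at $p=2$ as $\sum\HH_n(z)(p-2)^n$. The main theorem of \cite{A2}, whose proofs are completed in \cite{A3}, has two parts. First, $\HH_n(z)=\mathscr B_n(z)/(z-2)^{n+1}$ with recursively computable $\mathscr B_n\in\mathbb Q[z]$, and
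\begin{equation}\label{recip}
\HH_n\Big(\frac z{z-1}\Big)=-(z-1)^2\HH_n(z),\qquad n\ge1.
\end{equation}
Second,
\begin{equation}\label{series}
G(z)=\sum_{n=0}^\infty(-1)^n\HH_n(z),
\end{equation}
with absolute convergence in the discs $|z|\le\frac34$ and $|z+\frac97|\le\frac{12}7$. It is remarked there that $\frac34$ can be raised to any number below $1/1.29$, and it is conjectured that \eqref{series} converges absolutely for $\Re z\le1$. A different formula for $m_L$, a series of multiple integrals, was given later in \cite{A4}. We know of no later work on the region of convergence of \eqref{series}.

This region turns out to be governed by continued fractions with complex partial quotients. For $\Im s\ge2\pi$ let $\Lambda_s$ be the set of all finite or infinite continued fractions
\[
[b_0;b_1,b_2,\dots],\qquad b_0\in\Z,\quad b_j\in\N\cup\{a+ks:a\in\Z,\ k\in\N\}\quad(j\ge1).
\]
For real $x$ put
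\[
h(x)=\inf\{y:\ x+iy\in s+\Lambda_s\text{ for some $s$ with }\Im s\ge2\pi\}.
\]
We shall see that $h$ is Lipschitz, has period $1$, and satisfies
\begin{equation}\label{hb}
6.1197\ldots=\pi+\sqrt{\pi^2-1}=h(0)\le h(x)\le6.121 .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $R>0$ with these properties.
\begin{itemize}
\item[(i)] If $|\Im z|>h(\Re z)$, or if $\Re z>R$, then $\limsup|\HH_n(z)|^{1/n}>1$, so the series \eqref{series} diverges.
\item[(ii)] The series converges absolutely to $G(z)$ on the set
\[
\{\Re z\le\tfrac12,\ |\Im z|\le2\}\ \cup\ \{\Re z<-R,\ |\Im z|\le h(\Re z)\}.
\]
On each compact subset which avoids the curves $|\Im z|=h(\Re z)$ one has $\HH_n(z)\ll\exp(-\beta n^{1/3})$ for some $\beta>0$. At the points of the set on these curves the same holds with $n^{1/4}$.
\end{itemize}
In particular, for large $|z|$ the series converges if and only if $\Re z<0$ and $|\Im z|\le h(\Re z)$.
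\end{thm}

\noindent{\it Remark.} The function $G-\HH_0$ also satisfies \eqref{recip}, by the symmetry property of $G$ \cite{A1}. Hence both parts carry over from $z$ to $z/(z-1)$, and this describes the set of convergence near $z=1$. The first half-strip in (ii) contains the larger disc of \cite{A2}, and its image contains the smaller one. The conjecture fails at $z=7i$. It fails even inside the unit disc, at $z=7i/(7i-1)$.\medskip

In \cite{A2} the series for $m_L$ is shown to have terms $O(n^{-M})$ for every $M$, and the series for $M_L$ is left unproved.

\begin{cor}\label{moments}
For every $L\ge1$,
\[
m_L=\frac1{(L-1)!}\sum_{n=0}^\infty(-1)^n\HH_n^{(L-1)}(0),\qquad
M_L=\frac1{(L-1)!}\sum_{n=0}^\infty(-1)^n\HH_n^{(L-1)}(1),
\]
and the terms of both series are $O_L(\exp(-\beta n^{1/3}))$ for some $\beta>0$.
\end{cor}

The conjectured half plane, and much more, can be recovered by regrouping.

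\begin{thm}\label{sector}
Let $\alpha\in(0,1)$ be rational. Define rational numbers $\omega_{n,k}$ by
\[
U(\zeta)=\frac{(1+\zeta)^\alpha-(1-\zeta)^\alpha}{(1+\zeta)^\alpha+(1-\zeta)^\alpha},\qquad
U(\zeta)^k=\sum_{n\ge k}\omega_{n,k}\zeta^n,
\]
and put $\mathbf K_n=\sum_{k=0}^n(-1)^k\omega_{n,k}\HH_k$. Then $G(z)=\sum_{n\ge0}\mathbf K_n(z)$, with absolute convergence, for $z=1$ and for $\pi\alpha<|\arg(z-1)|\le\pi$.
\end{thm}

Each $\mathbf K_n$ is again a polynomial over $\mathbb Q$ divided by $(z-2)^{n+1}$, and satisfies \eqref{recip}. The choice $\alpha=\frac13$ covers $\Re z\le1$. As $\alpha\to0$, the sectors exhaust the domain of $G$.

One question stays open. Let $\mathscr E$ be the set of all vertices of all trees $\mathcal Q_p$ with $|p-2|<1$. We prove \eqref{series} whenever $z-1\notin\overline{\mathscr E}$. We expect divergence whenever $z-1\in\mathscr E$, but prove it only in the range given by Theorem \ref{main} and the Remark. The undecided points lie in a compact subset of $\mathbb C\setminus\{1\}$. We have not computed $R$.

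The deformation, and the idea of expanding at $p=2$, are due to Alkauskas. The cause of divergence is that high iterates of $x\mapsto(x+1)/p$ approach non-real translations when $p\to1$ tangentially. This effect is well known from geometric limits of cyclic groups \cite{JM} and from parabolic implosion \cite{D}.

In Section 2 we extend $p$-continued fractions to a disc larger than $|p-2|\le1$. Section 3 contains a criterion for convergence and the proofs of Corollary \ref{moments} and Theorem \ref{sector}. In Section 4 we compare $\mathcal Q_p$ with $\Lambda_s$, and in Section 5 we produce singularities of $G(p,z)$ in the variable $p$. Theorem \ref{main} is proved in Section 6. One elementary estimate is deferred to the Appendix.

\section{$p$-continued fractions in a larger disc}
Throughout, $w=z-1$, $\delta=p-1$, $c=1/\delta$, and
\[
\T(x)=\frac{x+1}p,\qquad \T^a(x)=c-p^{-a}(c-x),\qquad \tau_a(x)=\frac1{\T^a(x)}.
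\]
The disc $D=\{|p-2|<1\}$ is the half plane $\Re c>\frac12$. For $\kappa>0$, let $D_\kappa$ be the closed disc in the $p$-plane consisting of $p=1$ and the points with $\Re c\ge\kappa$.

Inversion conjugates $\T$ to $px/(x+1)$ and fixes the root. So the set of vertices of $\mathcal Q_p$ is closed under inversion, and it consists of the rational functions
\[
v(p)=\T^{a_0}(\eta),\qquad\eta=\tau_{a_1}\circ\dots\circ\tau_{a_m}(1),\qquad a_0,m\ge0,\quad a_1,\dots,a_m\ge1.
\]
We call $\eta$ a \emph{tail}, and the $a_j$ \emph{digits}.

We shall use the following form of the Schwarz lemma, as in \cite{EH}. Let $B\subset\{|\eta|\le7\}$ be compact and star-shaped about $0$, and let $B'$ be its open $0.01$-neighbourhood. Holomorphic maps of $B'$ into the $0.005$-neighbourhood of $B$ contract the hyperbolic metric of $B'$ by an absolute factor $\theta<1$. On the smaller neighbourhood, hyperbolic and Euclidean distances are comparable. Therefore:
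\begin{itemize}
\item[(C)] The image of a composition of $m$ such maps has diameter $O(\theta^m)$. If each factor is replaced by another such map differing from it by at most $\varepsilon$, the composition changes by $O(\varepsilon)$, uniformly in $m$.
\end{itemize}

Put $B_p=\{|\eta-p|\le|p|\}$ if $|\Im c|\le2.6$. If $|\Im c|>2.6$ or $p=1$, let $B_p$ be the union of this disc and the two discs $|\eta\pm\frac i4|\le\frac14$. The two small discs together are the inverse of the set $|\Im x|\ge2$. The next lemma is proved in the Appendix.

\begin{lem}\label{spiral}
There is $\kappa\in(\frac25,\frac12)$ such that the following holds for $\Re c=\kappa$, $\eta\in B_p$ and $k\ge0$. Either $\Re\T^k(\eta)\ge-0.48$, or else $|\Im c|>2.6$ and $|\Im\T^j(\eta)|\ge2.01$ for all $j\ge k$.
\end{lem}

Fix this $\kappa$, and fix $\kappa'\in(\kappa,\frac12)$.

\begin{prop}\label{disc}
On $D_\kappa$ every vertex is holomorphic and omits the half-strip
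\[
\Pi=\{\Re x<-0.48,\ |\Im x|<2.01\}.
\]
The tails are bounded by $7$ there, and two tails with the same first $m$ digits differ by $O(\theta^m)$. On $\Re c\ge\kappa'$ the vertices are uniformly Lipschitz, as maps from the $c$-plane to the Riemann sphere.
\end{prop}
\begin{proof}
Let $p\in\partial D_\kappa$. Since $|p|\ge1$, the map $\T$ does not increase distances. By Lemma \ref{spiral}, which is trivial for $p=1$, there are two possibilities for $\eta\in B_p'$. If $\Re\T^{a-1}(\eta)>-\frac12$, then $\tau_a(\eta)=p/(1+\T^{a-1}(\eta))$ lies in the large disc of $B_p$. Otherwise $|\Im\T^a(\eta)|>2$, and $\tau_a(\eta)$ lies in a small disc of $B_p$. Thus $\tau_a(B_p')\subset B_p$. As $1\in B_p$, all tails lie in $B_p$, and by the lemma all vertices omit $\Pi$ on $\partial D_\kappa$.

The vertices are generated from $1$ by $v\mapsto(1+v)/p$ and $v\mapsto p/(1+v)$. If $v$ is holomorphic on $D_\kappa$ and omits $\Pi$, then $v\ne-1$, so both new functions are holomorphic. They omit the unbounded connected set $\Pi$ on the boundary, hence on $D_\kappa$ by the open mapping theorem. The estimates for tails hold on the boundary by (C), and inside by the maximum principle. The last assertion is Cauchy's estimate for $1/(1+v)$, which is bounded by $2$.
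\end{proof}

Thus tails with infinitely many digits exist as uniform limits. For irrational $x=[a_0;a_1,\dots]$ let $X(p,x)=\T^{a_0}(\eta)$, where $\eta$ is the tail with digits $a_1,a_2,\dots$. This is the $p$-continued fraction of \cite{A2}, and $X(1,x)=x$, $X(2,x)=1$. Let $\E$ denote integration in $x$ against $\d F$. By the definitions in \cite[Sections 4 and 6]{A2},
\begin{equation}\label{g}
g(p,w):=\E\,\frac1{X(p,x)-w}=G(p,1+w)=\sum_{n\ge0}\HH_n(1+w)(p-2)^n
\end{equation}
for $w\ne1$ and $p$ close to $2$.

\section{A criterion for convergence}
Let $v_m(p,x)$ be the vertex with digits $\min(a_j,m)$, $0\le j\le m$, and put $g_m(p,w)=\E(v_m-w)^{-1}$. This is a rational function.

\begin{lem}\label{trunc}
Let $\varepsilon>0$ be small. For $|\delta|\le\varepsilon/m$, the values $v_m$ and $v_{m+1}$ are within spherical distance $O(\varepsilon)$ of $[0,\infty]$. Outside a set of $x$ of measure at most $(m+1)2^{-m}$, one has $v_{m+1}-v_m\ll\theta^m$ on $D_\kappa\cup\{|\delta|\le\varepsilon/m\}$.
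\end{lem}
\begin{proof}
For $|\delta|\le\varepsilon/m$, $a\le m+1$ and $\eta\in B_1'$ we have $\T^a(\eta)=a+\eta+O(\varepsilon a)$. Hence $\tau_a(\eta)=1/(a+\eta)+O(\varepsilon)$ for $a\ge1$. So (C) applies with $B=B_1$, and gives $v(p)=v(1)+O(\varepsilon(1+v(1)))$ for $v=v_m,v_{m+1}$. If $a_0,\dots,a_m\le m$, the second assertion follows from (C) and Proposition \ref{disc}.
\end{proof}

\begin{prop}\label{crit}
Let $\nu\in\{0,1\}$, and let $Z\subset\mathbb C\setminus[0,\infty)$ be compact. Suppose that $|v(p)-w|\gg|\delta|^\nu$ for all vertices $v$, all $p\in\overline D$ and all $w\in Z$. Then \eqref{series} holds for $z-1\in Z$, and there $\HH_n(z)\ll\exp(-\beta n^{1/(3+\nu)})$ for some $\beta>0$.
\end{prop}
\begin{proof}
Choose $\varepsilon$ so that $v_m$ and $v_{m+1}$ stay at a fixed distance from $Z$ for $|\delta|\le\varepsilon/m$. By the hypothesis and the Lipschitz property, there is $\varepsilon'>0$ such that $|v(p)-w|\gg m^{-\nu}$ whenever $|\delta|\ge\varepsilon/m$ and $\Re c\ge\frac12-\varepsilon'm^{-\nu}$. Since
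\[
|p-2|^2=1+|\delta|^2(1-2\Re c),
\]
these two sets cover a disc $|p-2|\le\exp(\varepsilon''m^{-2-\nu})$. On it $g_m$ and $g_{m+1}$ are holomorphic, and Lemma \ref{trunc} gives $g_{m+1}-g_m\ll\theta_1^m$ for some $\theta_1<1$. Apply Cauchy's estimate to the terms of $g=g_1+\sum(g_{m+1}-g_m)$:
\[
\HH_n(z)\ll\sum_{m\ge1}\theta_1^m\exp(-\varepsilon''nm^{-2-\nu})\ll\exp(-\beta n^{1/(3+\nu)}).
\]
For the last step, split the sum at $m=n^{1/(3+\nu)}$. The double series in $m$ and $n$ converges absolutely at $p=1$. Its sum is therefore $\lim g_m(1,w)=G(z)$.
\end{proof}

Letting $p\to1$ shows that $[0,\infty)\subset\overline{\mathscr E}$. So the case $\nu=0$ applies to every compact set disjoint from $\overline{\mathscr E}$, and in particular to compact subsets of $\Pi$.

\begin{proof}[Proof of Corollary \ref{moments}]
As $-1\in\Pi$, the assertion at $z=0$ follows by Cauchy's estimate. Put
\[
m_L(p)=\frac{p^L\,\partial_w^{L-1}g(p,-1)}{(L-1)!},\qquad M_L(p)=\frac{\partial_w^{L-1}g(p,0)}{(L-1)!},\qquad m_0(p)=1.
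\]
By \cite[Proposition 4.3]{A2}, $M_L(p)=\sum_{j=0}^L\binom Ljm_j(p)B_{L-j,j}(p)$. Here the $B_{L-j,j}$ are rational functions whose denominators are products of factors $2p^k-1$, and the same identity at $p=1$ relates $M_L$ to the $m_j$. These rational functions are holomorphic on $\overline D$. Multiplication by them preserves the bound $O(\exp(-\beta n^{1/3}))$ for Taylor coefficients at $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sector}]
For a vertex $v$, both $v$ and $1/v$ are holomorphic and omit $\Pi$ on $D_\kappa$. So $v$ omits $(-\infty,0]$. Thus $\arg v$ is harmonic, is bounded by $\pi$, and vanishes for real $p$. The maximum principle in the two quadrants of the half plane $\Re(2c-1)>0$ gives
\[
|\arg v(p)|\le2|\arg(2c-1)|,\qquad p\in D.
\]
Also, $\arg v$ is uniformly small near $p=3$, which is an interior point of $D_\kappa$.

The function $p=2-U(\zeta)$ maps the unit disc onto the lens $|\arg(2c-1)|<\pi\alpha/2$, with corners $1$ and $3$. Let $|\arg w|>\pi\alpha$. Then $v_m$ and $v_{m+1}$ stay at a fixed distance from $w$ on a slightly wider lens, on a fixed neighbourhood of $3$, and for $|\delta|\le\varepsilon/m$. The union of these sets contains a disc of radius $\gg1/m$ about every point of the lens. By Lemma \ref{trunc}, both $g_{m+1}-g_m$ and its $p$-derivative are exponentially small on the lens. Hence $g$ is continuous on its closure and $\partial_pg$ is bounded. The same is true for $w=0$, because $g(p,0)=(p^2+2)/(4p-2)$ by \cite[Corollary 4.5]{A2}.

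Since $U'$ belongs to the Hardy space $H^1$, so does the derivative of $g(2-U(\zeta),w)=\sum\mathbf K_n(z)\zeta^n$. Hardy's inequality \cite[Section 3.6]{Du} gives $\sum|\mathbf K_n(z)|<\infty$. Now let $\zeta\to1$.
\end{proof}

\section{The limit at $p=1$}
Note that $1/\zeta\in B_1$ if and only if $\Re\zeta\ge\frac12$, or $|\Im\zeta|\ge2$, or $\zeta=\infty$. Hence for $\Im s>3.1$ the maps $\eta\mapsto1/(b+\eta)$, where $b\in\N\cup(\Z+\N s)$, send $B_1'$ into $B_1$. By (C), the continued fractions in $\Lambda_s$ converge uniformly, and their imaginary parts are at most $1$ in absolute value.

We regard a digit $a+ks$ as a function of $s$. Since $B_1\subset\{|\eta-1|\le1.3\}$, Cauchy's estimate gives
\begin{equation}\label{half}
|f'(s)|\le\tfrac12\qquad(\Im s\ge2\pi)
\end{equation}
for $f=[b_0;b_1,\dots]$, and also for $f=[b_0;b_1,\dots,b_N,\zeta]$ with fixed $1/\zeta\in B_1$.

We shall use the following \emph{compactness}. Suppose that $s_j\to s$ and that $x_j\in\Lambda_{s_j}$ converge in $\mathbb C$. Along a subsequence the digits of $x_j$ become constant one after another, either for ever or until one of them tends to infinity. The constant digits then form an expansion of $\lim x_j$ in $\Lambda_s$.

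Call a map $\gamma(u)=[b_0;b_1,\dots,b_j,u]$ with $j\ge0$, $b_0\in\Z$ and $b_1,\dots,b_j\in\N$ a \emph{block}. It lies in $\mathrm{GL}_2(\Z)$, and for certain integers $Q\ge1$ and $0\le Q'\le Q$,
\begin{equation}\label{block}
\gamma(u)=\gamma(\infty)+\frac{(-1)^j}{Q(Qu+Q')}.
\end{equation}
A fraction in $\Lambda_s$ with a non-real digit has the form $\gamma(ks+x)$, where $k\ge1$ and $x\in\Lambda_s$. In particular, its value is not real. From now on $\Im s\ge2\pi$.

\begin{lem}\label{decode}
Let $\gamma,\gamma'$ be blocks, $k,k'\in\N$, and $|\Im x|,|\Im x'|\le2$. If $\gamma(ks+x)=\gamma'(k's+x')$, then the two blocks have the same digits, $k=k'$ and $x=x'$.
\end{lem}
\begin{proof}
The map $\gamma'^{-1}\gamma\in\mathrm{GL}_2(\Z)$ sends a point with imaginary part greater than $1$ to another such point. So it is a translation. Hence $\gamma(\infty)=\gamma'(\infty)$, and the lengths of the blocks have the same parity. A rational number has exactly one expansion of each parity, so the digits agree. Comparing imaginary parts gives $k=k'$.
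\end{proof}

\begin{lem}\label{hlem}
The function $h$ is $1$-Lipschitz, has period $1$, and satisfies \eqref{hb}. If $u\in ks+\Lambda_s$ with $k\ge1$, then $\Im u\ge h(\Re u)$. If $\Im u>h(\Re u)$, then $u\in s+\Lambda_s$ for some $s$ with $\Im s>2\pi$.
\end{lem}
\begin{proof}
By \eqref{half}, each map $s\mapsto s+f(s)$ is a homeomorphism of $\Im s\ge2\pi$ onto the closed region above the graph of a $1$-Lipschitz function. The infimum of these functions is $h$. This gives the Lipschitz property and the last assertion. Periodicity is clear.

Let $h_0=\pi+\sqrt{\pi^2-1}$, so that $h_0+1/h_0=2\pi$. If $|\Im x|\le1/h_0$, then $\Im(ks+x)\ge h_0$, and $|\Im\gamma(ks+x)|\le1/h_0$ by \eqref{block}. By induction and passage to the limit, $|\Im x|\le1/h_0$ on $\Lambda_s$. So $h\ge h_0$.

Conversely, let $u=x+iy$ with $y\ge2$ and $y+y/(x^2+y^2)\ge2\pi$. Then $s=u-1/u$ has $\Im s\ge2\pi$, and $u=[s;s,s,\dots]$. Hence $h(x)\le y$. We may take $y=h_0$ if $x=0$, and $y=6.121$ if $|x|\le\frac12$. This proves \eqref{hb}. The assertion on $ks+\Lambda_s$ is the definition of $h$ for $k=1$, and follows from \eqref{hb} for $k\ge2$.
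\end{proof}

For $p\ne1$ close to $1$ put
\[
t=\log p,\qquad s=2\pi i(c+\tfrac12)=\frac{2\pi i}t+O(\delta),\qquad
\Phi(u)=-\frac{\log(1-\delta u)}t\quad(|\delta u|\le\tfrac34).
\]
Then $p\in D$ means $\Im s>2\pi$, and $\Im p\le0$ means $\Re s\le0$. For bounded $u$ we have $\Phi(u)=u+O(\delta)$. If $\Im p\le0$ and $a\ge0$, let $k(a)\ge0$ be the integer with $-\pi<a\Im t+2\pi k(a)\le\pi$, and put $b(a)=a+k(a)s$.

\begin{prop}\label{compare}
Let $p\in\overline D\setminus\{1\}$ be close to $1$, with $\Im p\le0$. Let $\eta$ be a tail with digits $a_1,a_2,\dots$, and let $\eta^*=[0;b(a_1),b(a_2),\dots]\in\Lambda_s$, with a last digit $1$ appended if the tail is finite. Then $\eta=\eta^*+O(\delta)$. If moreover $u=\T^{a_0}(\eta)$ and $|\delta u|\le\frac34$, then
\begin{equation}\label{fatou}
\Phi(u)=b(a_0)+\eta^*+O\big((k(a_0)+1)\delta\big).
\end{equation}
The implied constants are absolute. In particular, $k(a_0)$ is bounded when $\Im\Phi(u)$ is bounded.
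\end{prop}
\begin{proof}
For $\eta\in B_1'$ put $k=k(a)$ and $V=at+2\pi ik+t\Phi(\eta)$. Then
\[
1-\delta\T^a(\eta)=e^{-V},\qquad|\Im V|\le4,\qquad V/t=b(a)+\eta+O((k+1)\delta).
\]
The function $1/(1-e^{-V})-1/V$ is bounded in the strip $|\Im V|\le4$, and $|b(a)+\eta|\ge(k+1)/2$ for $a\ge1$. So
\[
\tau_a(\eta)=\frac\delta{1-e^{-V}}=\frac1{b(a)+\eta}+O(\delta),
\]
and the first assertion follows from (C). For $a=a_0$, the numbers $V$ and $t\Phi(u)$ are congruent modulo $2\pi i$, and their imaginary parts differ by less than $2\pi$. So they are equal, which gives \eqref{fatou}.
\end{proof}

\section{Singularities in the parameter}
Fix $w\ne1$. Call $p\in D$ \emph{free} if $\inf_x|X(p,x)-w|>0$. By Proposition \ref{disc}, the free parameters form an open set containing $2$, on which $g(p,w)$ is holomorphic. If the series \eqref{g} has radius of convergence at least $1$, its sum agrees with $g$ on the component of $2$. Hence:
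\begin{itemize}
\item[(S)] If $g(p,w)$ is unbounded along a path of free parameters which starts at $2$ and tends to a point of $D$, then $\limsup|\HH_n(1+w)|^{1/n}>1$.
\end{itemize}
It is not enough to find $p$ and $x$ with $X(p,x)=w$, since the poles in the integral \eqref{g} might cancel. We rule this out at points $x$ equivalent to the golden ratio $\varphi=(1+\sqrt5)/2$.

The map $\tau_1(\eta)=p/(1+\eta)$ has the fixed points $\eta_\pm=(-1\pm\sqrt{1+4p})/2$. Put $L_p(\eta)=(\eta-\eta_+)/(\eta-\eta_-)$. Then $L_p\circ\tau_1=\lambda L_p$, where $\lambda=\lambda(p)=\eta_+/\eta_-$ and $\lambda(1)=-0.38\ldots$.

\begin{lem}\label{golden}
For every $r>0$ there is $\varepsilon>0$ with the following property. Let $\xi\mapsto p(\xi)$ be holomorphic on $|\xi|\le r$, with values in $D\cap\{|\delta|<\varepsilon\}$. Let $A_p=\T^{a_0}\circ\tau_{a_1}\circ\dots\circ\tau_{a_N}$. Suppose that for $|\xi|\le r$ and $p=p(\xi)$,
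\begin{itemize}
\item[(a)] $A_p(L_p^{-1}(\xi))=w$;
\item[(b)] $|X(p,x)-w|$ has a positive lower bound, uniform in $\xi$, on the set of $x$ whose expansion does not begin with $a_0,\dots,a_N$.
\end{itemize}
Then $g(p,w)$ is unbounded along a path of free parameters which starts at $p(-ir)$ and tends to $p(0)$.
\end{lem}
\begin{proof}
Let $Y_p=L_p(\eta)$, where $\eta$ is a random infinite tail conditioned to have first digit at least $2$. On $B_1$ we have $|b+\eta'|\ge\frac74$ for every digit $b\ne1$. So $|\eta|\le0.58$ for small $\varepsilon$, by Proposition \ref{compare} and conjugation. The map $L_1$ sends the disc with diameter $[-\varphi,1/\varphi]$ onto the left half plane. Hence $Y_p$ stays in a fixed compact subset of $\{\Re Y<0\}$. The image under $L_p$ of any infinite tail is $0$ or has the form $\lambda^jY_p$, and $j\ge0$ occurs with probability $2^{-j-1}$.

Put $p_*=p(0)$ and $\lambda_*=\lambda(p_*)$, and consider the path $\xi=-ir(-\lambda_*)^\ell$, $\ell\ge0$, with $p=p(\xi)$. By the Schwarz lemma $\lambda-\lambda_*\ll\varepsilon|\lambda_*|^\ell$, so
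\begin{equation}\label{mult}
(\lambda/\lambda_*)^\ell=1+O(\varepsilon\ell|\lambda_*|^\ell).
\end{equation}
Thus $\lambda^jY_p/\xi=\pm ir^{-1}Y_p(-\lambda)^{j-\ell}(1+O(\varepsilon))$. If the modulus of this number is between $\frac12$ and $2$, then $j-\ell=O_r(1)$, and for small $\varepsilon$ the number stays away from the real axis. Consequently
\begin{equation}\label{sep}
|\lambda^jY_p-\xi|\gg|\lambda|^j+|\xi|.
\end{equation}
Together with (a) and (b), this shows that the path is free.

If $W(y)=(a'y+b')/(c'y+d')$ has determinant $1$, then
\[
\frac1{W(y)-W(\xi)}=\frac{(c'\xi+d')^2}{y-\xi}+c'(c'\xi+d').
\]
Apply this to $W=A_p\circ L_p^{-1}$. Here $c'\xi+d'\ne0$, because $W(\xi)=w$ is finite. In view of (b), it suffices to show that
\[
J(\xi)=\sum_{j\ge0}2^{-j-1}\,\E\frac1{\lambda^jY_p-\xi}
\]
is unbounded on the path. Let $\ell\to\infty$ through even integers, and replace $j$ by $j+\ell$:
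\[
(2\lambda_*)^\ell J(\xi)=\sum_{j\ge-\ell}2^{-j-1}\,\E\frac1{\lambda^j(\lambda/\lambda_*)^\ell Y_p+ir}
\longrightarrow\Psi(p_*):=\sum_{j\in\Z}2^{-j-1}\,\E\frac1{\lambda_*^jY_{p_*}+ir}.
\]
Indeed, by \eqref{mult} and \eqref{sep} the $j$th term is $O(2^{-j}/(1+|\lambda|^j))$, and this has a summable majorant since $|\lambda|<0.4$. For the same reason $\Psi(p_*)\to\Psi(1)$ as $p_*\to1$. At $p=1$ both $\lambda$ and $Y_1$ are real, so every term of $\Psi(1)$ has negative imaginary part. Hence $\Psi(p_*)\ne0$ for small $\varepsilon$. Since $|2\lambda_*|<1$, the function $J$ is unbounded.
\end{proof}

\section{The proof of Theorem \ref{main}}
Since $h$ has period $1$, we have $h(\Re z)=h(\Re w)$.

\subsection{Convergence}
For $z$ in the first half-strip we have $w\in\Pi$, and Proposition \ref{crit} applies with $\nu=0$. For the second one we need a lemma.

\begin{lem}\label{left}
There is $R_0$ such that every vertex $u=v(p)$ with $p\in\overline D$, $\Re u\le-R_0$ and $|\Im u|\le7$ satisfies $|\Im u|\ge h(\Re u)+|\delta|$.
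\end{lem}
\begin{proof}
Clearly $p\ne1$, and by conjugation we may assume $\Im p\le0$. Write $u=\T^{a_0}(\eta)$. Since $|p|\ge1$, we have $|c-u|\le|c-\eta|\le|c|+7$. Squaring gives
\[
|u|^2+2\Re c\,|\Re u|\le49+28|c|.
\]
So $\delta u^2=O(1)$, $\delta$ is small, and $\arg\delta=-\frac\pi2+O(1/R_0)$. Expanding the logarithm, we get
\[
\Phi(u)=u+\tfrac12\delta u^2\big(1+O(1/R_0)\big)=u-\tfrac i2|\delta u^2|\big(1+O(1/R_0)\big).
\]
In particular $\Im\Phi(u)$ is bounded. With $u^*=b(a_0)+\eta^*$, formula \eqref{fatou} now gives
\[
u=u^*+\tfrac i2|\delta u^2|\big(1+O(1/R_0)\big).
\]
We have $k(a_0)\ge1$, since otherwise $\Re u^*\ge-\frac14$. Thus $\Im u^*\ge h(\Re u^*)$ by Lemma \ref{hlem}. As $h$ is $1$-Lipschitz, $\Im u-h(\Re u)\ge\frac14|\delta u^2|\ge|\delta|$ for large $R_0$.
\end{proof}

Let $\Re w\le-R_0-1$ and $|\Im w|\le h(\Re w)$. The lemma applies to all vertices within distance $\frac12$ of $w$. It gives $|v(p)-w|\gg|\delta|$ on $\overline D$. If $|\Im w|<h(\Re w)$, it also gives $w\notin\overline{\mathscr E}$. Part (ii) now follows from Proposition \ref{crit}.

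\subsection{Divergence for $|\Im w|>h(\Re w)$}
The $\HH_n$ have real coefficients, so we may assume $\Im w>0$. Consider
\[
\Gamma=\{s:\ \Im s\ge2\pi,\ w\in s+\Lambda_s\}.
\]
This set is closed by compactness, is invariant under $s\mapsto s+1$, and lies in the strip $|\Im s-\Im w|\le1$. So it has a highest point $s_1$. By Lemma \ref{hlem}, $\Im s_1>2\pi$. Write $w=s_1+f(s_1)$, where $f(s)\in\Lambda_s$ is a continued fraction.

\medskip\noindent{\it Step 1: $f$ has infinitely many non-real digits.}
Suppose not. Then $w=P(s_1,x)$ with real $x$, where $P(s,x)$ is $s+x$ or $s+[b_0;b_1,\dots,b_j,ks+x]$. In both cases $P(s,\Lambda_s)\subset s+\Lambda_s$. Both partial derivatives of $P$ are non-zero at $(s_1,x)$, the first by \eqref{half}. So near this point the equation $P(s,x')=w$ reads
\[
x'-x=C(s-s_1)+O(|s-s_1|^2),\qquad C\ne0.
\]
Let $x_n(s)\in\Lambda_s\setminus\{x\}$ be holomorphic functions tending to $x$ uniformly near $s_1$. By Rouch\'e's theorem, $P(s,x_n(s))=w$ has roots $\sigma_n\to s_1$. They lie in $\Gamma$, so $\Im\sigma_n\le\Im s_1$. Hence all limit directions of $x_n(\sigma_n)-x$, for all such sequences, lie in one closed half plane.

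Real constants $x_n$ give the directions $1$ and $-1$. If $x$ is irrational, take $x_n=\gamma_n(s)$, where the blocks $\gamma_n$ are the initial segments of the expansion of $x$. By \eqref{block}, $|x_n-x|\ll Q_n^{-2}\ll|\Im x_n|$, and the sign of $\Im x_n$ alternates. If $x$ is rational, take $x_n=\gamma(ns)$ for each of the two blocks with $\gamma(\infty)=x$. In either case we get a limit direction in the open upper half plane and one in the open lower half plane. This is a contradiction.

\medskip\noindent{\it Step 2: a path in the $s$-plane.}
Cut $f$ just before its $(n+1)$st non-real digit, and put
\[
M(s,\zeta)=s+\gamma_0\big(l_1s+\gamma_1(l_2s+\dots+\gamma_{n-1}(l_ns+\gamma_n(\zeta))\dots)\big),
\]
where the blocks $\gamma_j$ and the integers $l_j\ge1$ come from $f$. Define $\zeta(s)$, with values in the sphere, by $M(s,\zeta(s))=w$. Then $\Im\zeta(s_1)>5$.

By (C), $M(s,\zeta)\to s+f(s)$ as $n\to\infty$, uniformly for $1/\zeta\in B_1$. Fix a large $n$. By \eqref{half} and the contraction principle, for each such $\zeta$ the equation $M(s,\zeta)=w$ has exactly one root $s(\zeta)$ with $\Im s\ge2\pi$. This root is continuous in $\zeta$, and
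\[
|s(\zeta)-s_1|<\min(1,\Im s_1-2\pi).
\]
Consequently, as $s$ moves vertically upwards from $s_1$, the point $\zeta(s)$ must leave the half plane $\Im\zeta>2$. It cannot do so through $\infty$, since $M(s,\infty)\in s+\Lambda_s$ and $s\notin\Gamma$. So $\Im\zeta(s_2)=2$ for some $s_2$ above $s_1$.

Now move $\zeta$ horizontally from $\zeta(s_2)$ to $1+2i$, then down to $1+i$, and then down the circle with diameter $[-1/\varphi,\varphi]$ to $\varphi$. Along the way $1/\zeta\in B_1$. Until $\zeta$ reaches $\varphi$, all its images under $\mathrm{GL}_2(\Z)$ satisfy $0<|\Im|\le2$. This is clear when $1\le\Im\zeta\le2$. On the circle it holds because the images of $-1/\varphi$ and $\varphi$ are the roots of an integral quadratic form of discriminant $5$, and so are at most $\sqrt5$ apart.

We claim that $s(\zeta)\notin\Gamma$ for these $\zeta\ne\varphi$. Otherwise $n$ applications of Lemma \ref{decode} give $\gamma_n(\zeta)\in\Lambda_s$. But a non-real point of $\Lambda_s$ has an image $ks+x$ with imaginary part greater than $5$. For $\zeta=\varphi$ put $s_*=s(\varphi)$. The same use of Lemma \ref{decode} shows that $w-s_*$ has only one expansion in $\Lambda_{s_*}$, since the irrational real number $\gamma_n(\varphi)$ has only one.

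We have built a path which comes down from $i\infty$ to $s_2$, continues as $s(\zeta)$ to $s_*$, and meets $\Gamma$ only at $s_*$. On it $\Im s>\max(2\pi,\Im w-2)$. So the sets $ks+\Lambda_s$ with $k=0$ or $k\ge2$ stay at distance more than $1$ from $w$.

\medskip\noindent{\it Step 3: return to the parameter $p$.}
For a large integer $m$ define $p_m(s)\in D$ by $2\pi i(c+\frac12)=s-m$. For this parameter, the digits in Proposition \ref{compare} are $b(a)=(a-km)+ks$ with $k=k(a)$. Write
\[
M(s,\zeta)=[e_0+k_0s;\,e_1+k_1s,\dots,e_N+k_Ns,\zeta],\qquad e_j\in\Z,\quad k_j\ge0,\quad k_0=1,
\]
and put $a_j=e_j+k_jm$. As $m\to\infty$, the map $\T^{a_j}$ tends to translation by $e_j+k_js$. So, with $p=p_m(s)$ and $A_p$ as in Lemma \ref{golden},
\[
\xi_m(s):=L_p(A_p^{-1}(w))\longrightarrow\xi_\infty(s):=L_1(1/\zeta(s))
\]
uniformly near $s_*$. The function $\xi_\infty$ has a simple zero at $s_*$, because $\partial_sM\ne0$. It maps the end of our path onto a segment of the negative imaginary axis. For small $r$ and large $m$, the map $p(\xi)=p_m(\xi_m^{-1}(\xi))$ is therefore holomorphic on $|\xi|\le r$ and satisfies (a).

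It also satisfies (b) if $r$ is small and $m$ is large. Otherwise there are $m\to\infty$, $s\to s_*$ and points $x$, not beginning with $a_0,\dots,a_N$, for which $X(p_m(s),x)\to w$. By \eqref{fatou} and compactness, the corresponding digits $b(\cdot)$ produce an expansion of $w-s_*$ in $\Lambda_{s_*}$. This expansion is unique and infinite. So along a subsequence the first $N+1$ digits are $e_j+k_js$, which means that $x$ does begin with $a_0,\dots,a_N$.

Fix such an $r$. For large $m$, Lemma \ref{golden} applies. It remains to join $p(-ir)$ to $2$ by free parameters. On a fixed neighbourhood of the part of our path from $\xi_\infty^{-1}(-ir)$ to $i\infty$, the point $w$ stays at a positive distance from $\bigcup_{k\ge0}(ks+\Lambda_s)$. The same is true on the half plane $\Im s\ge\Im w+2$. By \eqref{fatou}, $p_m(s)$ is free for all such $s$, provided that $\Re s\le m$ and $|s-m|$ is large. For large $m$ the point $\xi_m^{-1}(-ir)$ lies in this neighbourhood. From there we follow the path up to the height $\Im s=m$, and move horizontally to $\Re s=m$. We arrive at a real $p\in(1,2)$. The whole segment $(1,2]$ is free, because $w$ is not real. Now (S) applies.

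\subsection{Divergence for large $\Re w$}
By \eqref{hb} and the previous subsection we may assume $|\Im w|\le7$. Let $\rho=\Re w\to+\infty$, and put $p=1+\mu/\rho$. The real segment $\frac32\le\mu\le\rho$ is free, because there $\delta\le X\le1/\delta\le2\rho/3$.

Continue along the semicircle $\mu=1-\frac12e^{i\vartheta}$, with $\vartheta$ decreasing from $\pi$. For $\mu$ near this semicircle, suppose that $u=X(p,x)=\T^{a_0}(\eta)$ has $|u-w|\le1$. The identity $1-\delta u=p^{-a_0}(1-\delta\eta)$ shows that $\ell=a_0/\rho$ is bounded and that
\begin{equation}\label{semi}
1-\mu=e^{-\mu\ell}+O(1/\rho).
\end{equation}
On the semicircle, the exact equation $1-\mu=e^{-\mu\ell}$ implies
\[
\vartheta\equiv\log2\cdot\frac{\sin\vartheta}{2-\cos\vartheta}\pmod{2\pi}.
\]
The right side lies in $[0,\vartheta\log2]$, so $\vartheta=0$. Hence for every fixed $\vartheta_0>0$, the arc $\vartheta\ge\vartheta_0$ is free when $\rho$ is large.

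Now let $\mu$ lie in a small fixed disc about $\frac12$. Then $\Re c\to\infty$, so all tails are within $o(1)$ of $[0,1]$, by Proposition \ref{compare} and \eqref{block}. By \eqref{semi}, $a_0t$ is close to $\log2$. Hence $\Phi(u)=a_0+\eta+o(1)$ for every $u$ as above. In particular, the parameters with $\Im\Phi(w)\le-\frac1{10}$ are free.

Further, $\Phi(w)/\rho\to-\log(1-\mu)/\mu$, and this function has a positive derivative at $\frac12$. So $\Phi(w)$ is a conformal coordinate near $\mu=\frac12$. Apply Lemma \ref{golden} with $r=\frac1{10}$, $N=0$ and $a_0=\lfloor2\rho\log2\rfloor$. While $\Phi(w)-a_0$ is bounded, we have $\T^{-a_0}(w)=\Phi(w)-a_0+o(1)$. Thus (a) defines $p(\xi)$. Condition (b) holds because $L_1^{-1}$ maps $|\xi|\le r$ into the strip $0.3<\Re\eta<0.9$. Finally $\Im L_1^{-1}(-ir)<-\frac15$, so for small $\vartheta_0$ a straight segment in the coordinate $\Phi(w)$ joins $p(-ir)$ to our arc through free parameters. By (S), the proof of Theorem \ref{main} is complete. \qed

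\appendix
\section{Proof of Lemma \ref{spiral}}
By conjugation, let $c=\sigma+iy$ with $y\ge0$ and $\sigma\ge\frac25$. Put $q=1/p$, $\vartheta=\arg q\ge0$, $S=\sqrt{1+y^2}$ and $N=y^2+\sigma^2+\sigma\ge y^2+\frac12$. Then $\tan\vartheta=y/N$ and $\log|p|=\operatorname{artanh}\frac{\sigma+1/2}{N+1/2}$. Since $y^2+\frac12\ge yS$, this gives
\begin{equation}\label{decay}
|q|\le\exp\big(-(\sigma+\tfrac12)\vartheta/S\big).
\end{equation}
We first take $\sigma=\frac12$, and prove the lemma with the constants $-0.47$ and $2.02$. Put $\Delta_k=c-\T^k(\eta)=q^k\Delta_0$.

Let $\eta=p(1+\zeta)$, $|\zeta|\le1$, lie in the large disc. As $|p-2|=1$, we have $\Re\eta\ge\Re p-|p|\ge-\frac14$. Moreover,
\[
\Delta_{j+1}=q^j(d-\zeta),\qquad d=c-1-q=\big(1-|c+1|^{-2}\big)\big(-\tfrac32+iy\big).
\]
Thus $\Re d\le-\frac56$, $|d|\le S$, and $\arg d=\pi-\psi$ with $\psi=\arctan(2y/3)$. Put $A=\pi-\psi+j\vartheta$. Suppose that $A\ge\Theta-\frac\pi2$, or that $A\ge\Theta-\pi$ and $|d|\ge1$. We claim that
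\begin{equation}\label{E}
\Re\big(e^{-i\Theta}\Delta_{j+1}\big)\le E(\Theta):=(1+S)\exp\Big(-\frac{\Theta-\pi+\psi}S+\frac1{S^2}\Big).
\end{equation}
The left side is at most $|q|^j(1+|d|\cos u)$, where $u=\Theta-A$. For $u\le0$ the claim follows at once from \eqref{decay}. For $u>0$ use in addition
\[
1+|d|\cos u\le(1+S)\cos^2(u/2)\le(1+S)e^{-u^2/4},\qquad \frac uS-\frac{u^2}4\le\frac1{S^2}.
\]

{\it The case $y\le2.6$.} Here $S\le2.786$ and $|q|\le0.89$, and we must show that $\Re\Delta_k\le0.97$. We have $\Re\Delta_0\le\frac34$ and $\Re\Delta_1\le\frac16$. If $j\ge1$ and $A\le\frac{3\pi}2$, then $\Re\Delta_{j+1}\le|q|$. If $A>\frac{3\pi}2$, use \eqref{E} with $\Theta=2\pi$. The function $\pi/S-1/S^2$ decreases. It exceeds $1.7$ for $y\le1$, and $0.998$ for $y\le2.6$. The concave function $\psi-0.375S$ is positive at $y=1$ and at $y=2.6$, hence in between. So $E(2\pi)\le3.786\,e^{-1.37}<0.97$.

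{\it The case $y>2.6$.} Here $1+S\le y+1.19$ and $\frac{3\pi}2+\psi-1/S\ge5.4$. The function
\[
S\log\frac{y+1.2}{y-2.02}=\frac{2S}{y-0.41}\cdot(y-0.41)\operatorname{artanh}\frac{1.61}{y-0.41}
\]
is a product of two positive decreasing factors, and is less than $5.3$ at $y=2.6$. Therefore
\begin{equation}\label{high}
E(5\pi/2)\le(y+1.2)e^{-5.3/S}\le y-2.02 .
\end{equation}
Start from $\Delta_1$ if $\eta$ is in the large disc, and from $\Delta_0$ if $\eta$ is in a small one. Since $\Im d>2$, the starting point has argument in $(0,\pi)$, and its real part is at most $\frac34$. At each step the argument grows by $\vartheta$ and the modulus decreases. As long as the argument is at most $\frac{3\pi}2$, we have $\Re\Delta_k\le\frac34$.

It remains to show that $\Im\Delta_k\le y-2.02$ from then on. This is trivial until the argument passes $2\pi$. After that, for the large disc we have $A>\frac{3\pi}2$, because $|d|>1$; so \eqref{E} and \eqref{high} apply. For a small disc, $\arg\Delta_0<\frac\pi2$ and $|\Delta_0|\le1+S$. The computation which gave \eqref{E} now gives
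\[
\Im\Delta_k\le(1+S)\exp(-2\pi/S+1/S^2)\le E(5\pi/2).
\]

Finally, let $\sigma\to\frac12$ from below. The quantities $p$, $q$, $d$ and $\arg d$ change by $o(1)$, uniformly in $y$. By \eqref{decay}, the bound \eqref{E} persists with $1+S+o(1)$ in place of $1+S$ and $\psi+o(1)$ in place of $\psi$. So \eqref{high} remains true, and the bounds for real parts change by $o(1)$. Hence every $\kappa<\frac12$ close enough to $\frac12$ has the required property. \qed

\end{document}
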